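\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\End}{{\rm End}\,}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\Rc}{\check R}
\newcommand{\ev}{{\rm ev}}
\newcommand{\vc}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{\Large\bf Evaluation homomorphisms for twisted $q$-Yangians:\\
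a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Molev, Ragoucy and Sorba that the
orthogonal and symplectic twisted $q$-Yangians admit evaluation homomorphisms
onto the twisted quantized enveloping algebras. The reflection equation for the
evaluation matrix is checked at four values of the spectral parameter. The
homomorphism is then obtained by restricting an explicit linear map defined on
the whole quantum affine algebra. The proof needs no presentation of the coideal
subalgebras, no Poincar\'e--Birkhoff--Witt basis and no classical limit. It
works for every nonzero complex number $q$.
\end{abstract}

\section{Introduction}\label{sec:int}

The symmetric pairs $(\gl_N,\oa_N)$ and $(\gl_{2n},\spa_{2n})$ are quantized by
coideal subalgebras of $\U_q(\gl_N)$. These are the {\it twisted quantized
enveloping algebras\/} $\U^{\rm tw}_q(\oa_N)$ and $\U^{\rm tw}_q(\spa_{2n})$ of
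Noumi~\cite{n}, the first of which goes back to Gavrilik and Klimyk~\cite{gk}.
Each is built from the entries of a matrix $S$, which has a companion matrix
$\ol S$. Molev, Ragoucy and Sorba~\cite{mrs} defined affine counterparts, the
{\it twisted $q$-Yangians\/}, as the subalgebras of $\U_q(\wh\gl_N)$ built in
the same way from a matrix series $S(u)$. Kolb~\cite{k} later placed them in the
theory of quantum symmetric Kac--Moody pairs, and Lu~\cite{lu} related the
orthogonal ones to the current presentation of affine $\imath$quantum groups.

The first main result of \cite{mrs}, Theorems~3.8 and 3.15 there, is the
existence of the {\it evaluation homomorphisms\/}
\begin{equation}\label{evtw}
\begin{aligned}
\Y^{\rm tw}_q(\oa_N)&\to\U^{\rm tw}_q(\oa_N),&
\qquad S(u)&\mapsto S+q^{-1}u^{-1}\,\ol S,\\
\Y^{\rm tw}_q(\spa_{2n})&\to\U^{\rm tw}_q(\spa_{2n}),&
\qquad S(u)&\mapsto S+q\,u^{-1}\,\ol S.
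\end{aligned}
\end{equation}
Two things have to be shown. The matrix on the right must satisfy the reflection
equation, as $S(u)$ does, and it must also satisfy every other relation that
holds in the subalgebra. In \cite{mrs} the first point is settled by expanding
the equation and checking twelve constant matrix identities in each case. The
second is settled by finding defining relations. This involves straightening
monomials, a separate elimination argument in the symplectic case, and a proof
of linear independence by letting $q\to1$. Gow and Molev~\cite{gm} gave another
proof of the basis theorem behind this step, starting from a
Poincar\'e--Birkhoff--Witt theorem for $\U_q(\wh\gl_N)$. For the reflection
equation they rely on the calculation of \cite{mrs}.

In this paper we replace both steps and treat the two cases together. For the
first step, we note that the difference of the two sides of the reflection
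equation is essentially a cubic polynomial in $u$. It vanishes at $u=0$ and
$u=\infty$ because of the evaluation homomorphism of type $A$. It vanishes at
$u=v$ trivially, and at $u=v^{-1}$ by the Hecke relation. Hence it is zero
(Proposition~\ref{prop:four}).

For the second step, we show that a solution $K(u)$ of the reflection equation
with the right constant term determines a {\it linear\/} map on all of
$\U_q(\wh\gl_N)$. This map takes each monomial in the coefficients of $S(u)$ to
the same monomial in those of $K(u)$ (Proposition~\ref{prop:ext}). Its
restriction to the twisted $q$-Yangian is the required homomorphism
(Theorem~\ref{thm:main}). Thus only the defining relations of the ambient
algebra have to be considered.

Several ingredients have earlier sources. The factorization in
Lemma~\ref{lem:fact} is an iteration of Sklyanin's construction~\cite{s}; it is
used for the Sklyanin determinant in \cite[Section~4]{mno} and
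\cite[Section~4]{mrs}. Reading it as a linear identification of a reflection
equation algebra with an $RTT$ algebra is the idea of the twist of Donin and
Mudrov~\cite{dm} and Mudrov~\cite{mu}. Lemma~\ref{lem:lin} is a form of the
triangular decomposition of a quantum double~\cite{d}, and the equality
$\U=\Yc\Pc$ used after it is a weak form of the quantum Iwasawa
decomposition~\cite{l,k}. The constant reflection equation for the matrix $G$ is
due to Noumi~\cite{n}, and an equivalent of \eqref{sbar} occurs in the proofs in
\cite{mrs}. Testing such identities at special values of a parameter is a
familiar device in the theory of integrable systems. All these ingredients are
proved below in the form needed. We take for granted only the Yang--Baxter
equation, the evaluation homomorphism of type $A$, and the Diamond Lemma for a
system without ambiguities.

\section{Coideal subalgebras}\label{sec:cs}

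Our notation follows \cite{mrs}. Fix a nonzero complex number $q$ and set
$h=q-q^{-1}$. Let $e_1,\dots,e_N$ be the standard basis of $\C^N$, let $E_{ij}$
be the matrix units, and let $P$ be the flip of $\C^N\ot\C^N$. Put
\begin{equation}\label{R}
\begin{aligned}
R&=\sum_{i,j}q^{\delta_{ij}}E_{ii}\ot E_{jj}+h\sum_{i<j}E_{ij}\ot E_{ji},\\
\wt R=R-hP&=\sum_{i,j}q^{-\delta_{ij}}E_{ii}\ot E_{jj}
-h\sum_{i>j}E_{ij}\ot E_{ji}.
\end{aligned}
\end{equation}
The operator $\Rc=PR$ acts by
\begin{equation}\label{Rcheck}
\Rc(e_a\ot e_b)=
\begin{cases}
q\,e_a\ot e_a&\text{if }a=b,\\
e_b\ot e_a&\text{if }a<b,\\
e_b\ot e_a+h\,e_a\ot e_b&\text{if }a>b.
\end{cases}
\end{equation}
So its matrix is symmetric, and we have the Hecke relation
$\Rc^{-1}=\Rc-h=P\wt R$. Set
\[
R(u,v)=u\wt R-vR,\qquad \Rc(u,v)=PR(u,v)=u\Rc^{-1}-v\Rc .
\]
The Yang--Baxter equation \cite{j} reads
\begin{equation}\label{YBE}
R_{12}(u,v)R_{13}(u,w)R_{23}(v,w)=R_{23}(v,w)R_{13}(u,w)R_{12}(u,v),
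\end{equation}
where the subscripts label tensor factors.

We use the $R$-matrix presentations of \cite{rtf}. The algebra $\U_q(\gl_N)$ is
generated by the entries of a lower triangular matrix $T=(t_{ij})$ and an upper
triangular matrix $\ol T=(\bar t_{ij})$, with the relations
$t_{ii}\bar t_{ii}=\bar t_{ii}t_{ii}=1$ and
\begin{equation}\label{fin}
R\,T_1T_2=T_2T_1R,\qquad R\,\ol T_1\ol T_2=\ol T_2\ol T_1R,\qquad
R\,\ol T_1T_2=T_2\ol T_1R .
\end{equation}
The algebra $\U=\U_q(\wh\gl_N)$ is generated by the entries of the matrices
$T^{(r)}=(t^{(r)}_{ij})$ and $\ol T^{(r)}=(\bar t^{\,(r)}_{ij})$, $r\geq0$. In
terms of $T(u)=\sum_r T^{(r)}u^{-r}$ and $\ol T(u)=\sum_r\ol T^{(r)}u^{r}$, its
relations are
\begin{align}
R(u,v)\,\ol T_1(u)T_2(v)&=T_2(v)\ol T_1(u)\,R(u,v),\label{mixed}\\
\Rc(u,v)\,T_1(u)T_2(v)&=T_1(v)T_2(u)\,\Rc(u,v),\label{TT}\\
\Rc(u,v)\,\ol T_1(u)\ol T_2(v)&=\ol T_1(v)\ol T_2(u)\,\Rc(u,v),\label{TbTb}\\
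t^{(0)}_{ij}=\bar t^{\,(0)}_{ji}&=0\qquad\text{for }i<j,\label{tri}\\
t^{(0)}_{ii}\,\bar t^{\,(0)}_{ii}=\bar t^{\,(0)}_{ii}\,t^{(0)}_{ii}&=1.
\label{diag}
\end{align}
Here \eqref{TT} and \eqref{TbTb} are the usual relations multiplied on the left
by $P$. The evaluation homomorphism of type $A$, due to Jimbo~\cite{j}, is the
algebra homomorphism
\begin{equation}\label{ev}
\ev:\U\to\U_q(\gl_N),\qquad T(u)\mapsto T-u^{-1}\ol T,\qquad
\ol T(u)\mapsto\ol T-u\,T .
\end{equation}
It exists for all $q\neq0$, as one sees by substituting into the relations and
using \eqref{fin} and the Hecke relation. Linear maps are always applied to
matrix series entry by entry and coefficient by coefficient.

In the {\it orthogonal case\/} let $\ve=1$ and $G=1$. In the {\it symplectic
case\/} let $\ve=-1$, $N=2n$ and
\[
G=\sum_{k=1}^n\big(q\,E_{2k-1,2k}-E_{2k,2k-1}\big).
\]
With $t$ denoting transposition, introduce the matrices
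\[
S=T\,G\,\ol T^{\,t},\qquad \ol S=\ol T\,G\,T^{t},\qquad
S(u)=T(u)\,G\,\ol T(u^{-1})^t .
\]
Denote the entries of $S$ by $s_{ij}$ and those of $S(u)$ by
$\sum_{r\geq 0}s^{(r)}_{ij}u^{-r}$. In the symplectic case the elements
$s_{i,i+1}=q\,t_{ii}\bar t_{i+1,i+1}$ with odd $i$ are invertible, and so are
the $s^{(0)}_{i,i+1}$.

\begin{defin}
The algebra $\U^{\rm tw}_q$ is the subalgebra of $\U_q(\gl_N)$ generated by the
$s_{ij}$, and $\Y^{\rm tw}_q$ is the subalgebra of $\U$ generated by the
$s^{(r)}_{ij}$. In the symplectic case the inverses of $s_{i,i+1}$ and of
$s^{(0)}_{i,i+1}$ with odd $i$ are included among the respective generators.
\end{defin}

These are the algebras in \eqref{evtw}; we omit $\oa_N$ and $\spa_{2n}$ from the
notation.

\section{Solutions of the reflection equation}\label{sec:re}

For an operator on $\C^N\ot\C^N$ the superscript $t$ will mean transposition in
the first factor. Put $Q=P^{\,t}=\sum_{i,j}E_{ij}\ot E_{ij}$ and
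\begin{equation}\label{B}
B(u,v)=-v^{-1}R(u^{-1},v)^t=R^{\,t}-\frac{1}{uv}\,\wt R^{\,t}
=\Big(1-\frac1{uv}\Big)R^{\,t}+\frac{h}{uv}\,Q .
\end{equation}
By \eqref{R}, the operator $R^{\,t}$ fixes $e_a\ot e_b$ for $a\neq b$, while
\begin{equation}\label{Rt}
R^{\,t}(e_a\ot e_a)=q\,e_a\ot e_a+h\sum_{j>a}e_j\ot e_j .
\end{equation}
Hence $R^{\,t}$ is invertible, and $B(u,v)$ is unchanged by swapping either the
tensor factors or the variables.

Let $K(u)$ be an $N\times N$ matrix of power series in $u^{-1}$ over an algebra
$\A$. We call it a {\it solution\/} if it satisfies the reflection equation
\begin{equation}\label{RE}
\Rc(u,v)\,K_1(u)B(u,v)K_2(v)=K_1(v)B(u,v)K_2(u)\,\Rc(u,v).
\end{equation}
This is the equation of \cite{mrs} multiplied on the left by $-v^{-1}P$.

For a matrix $A=(a_{ij})$ over an algebra let
$\vc{A}=\sum a_{ij}\,e_i\ot e_j$, and let $\vc{A}^t$ be the corresponding row
vector. Comparing entries, we find
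\begin{equation}\label{vec}
A_1\,Q\,C_2=\vc{A}\vc{C}^t,\qquad \vc{A\,G\,C^{\,t}}=A_1C_2\,\vc{G}.
\end{equation}

\subsection{The matrices $G$ and $S(u)$}

\begin{lem}\label{lem:G}
We have $\Rc\vc{G}=\ve q^{\ve}\vc{G}$, and $G$ is a solution.
\end{lem}

\begin{proof}
The first claim is immediate from \eqref{Rcheck}. As $\Rc$ is symmetric, it
therefore commutes with $G_1QG_2=\vc{G}\vc{G}^t$. By \eqref{B} it remains to see
that $\Rc$ commutes with $X=G_1R^{\,t}G_2$.

In the orthogonal case $X=R^{\,t}$. Both operators preserve the span of the
$e_a\ot e_a$, where $\Rc$ is a scalar, and the span of the other basis tensors,
where $X=1$.

In the symplectic case write $(2k-1)'=2k$ and $(2k)'=2k-1$. On the span of the
$e_a\ot e_b$ with $b\ne a'$ we have $X=G\ot G$. This commutes there with $\Rc$,
since $a',b'$ are in the same relative order as $a,b$. A complement is spanned
by $x_k=e_{2k-1}\ot e_{2k}$ and $y_k=e_{2k}\ot e_{2k-1}$. Put $g_k=qx_k-y_k$.
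By \eqref{Rt},
\[
Xx_k=-q^2(y_k-hx_k)+qh\sum_{l>k}g_l,\qquad Xy_k=-q^2x_k-h\sum_{l>k}g_l .
\]
So $X=-q^2\Rc^{-1}+h\sum_{l>k}g_l\,g_k^t$ on the complement. This commutes with
$\Rc$ because $\Rc g_k=-q^{-1}g_k$ for all $k$.
\end{proof}

Let $\Phi$ be a power series in $u_1^{-1},\dots,u_k^{-1}$ with coefficients in
$\A\ot(\End\C^N)^{\ot k}$. We say that $\Phi$ is {\it $R$-symmetric at $i$} if
\[
\Rc_{i,i+1}(u_i,u_{i+1})\,\Phi=\Phi'\,\Rc_{i,i+1}(u_i,u_{i+1}),
\]
where $\Phi'$ is $\Phi$ with the variables $u_i$ and $u_{i+1}$ swapped. It is
{\it $R$-symmetric\/} if this holds for all $i<k$. The property passes to
products and to inverses. The two series
\begin{equation}\label{bbT}
\mathbb T_k=T_1(u_1)\cdots T_k(u_k),\qquad
\ol{\mathbb T}_k=\ol T_1(u_1^{-1})^t\cdots\ol T_k(u_k^{-1})^t
\end{equation}
are $R$-symmetric. For the first this is \eqref{TT}. For the second, transpose
\eqref{TbTb} in both factors and use $\Rc(v^{-1},u^{-1})=(uv)^{-1}\Rc(u,v)$.

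Write $B_{ij}=B_{ij}(u_i,u_j)$ and $B_{[k]}=B_{1k}B_{2k}\cdots B_{k-1,k}$. For
any matrix series $K(u)$ define
\begin{equation}\label{Kk}
K^{[0]}=1,\qquad K^{[k]}=K^{[k-1]}\,B_{[k]}\,K_k(u_k).
\end{equation}
Thus $K(u)$ is a solution exactly when $K^{[2]}$ is $R$-symmetric.

\begin{lem}\label{lem:sym}
If $K(u)$ is a solution, then every $K^{[k]}$ is $R$-symmetric.
\end{lem}

\begin{proof}
Transposing \eqref{YBE} in the first factor shows that $B_{ai}B_{a,i+1}$ is
$R$-symmetric at $i$ for $a\neq i,i+1$. Since $B_{ai}=B_{ia}$, the claim for
$i<k-1$ follows from \eqref{Kk} by induction on $k$. For $i=k-1$, moving
commuting factors gives
\[
K^{[k]}=K^{[k-2]}\cdot\prod_{a=1}^{k-2}\big(B_{a,k-1}B_{ak}\big)\cdot
\big(K_{k-1}(u_{k-1})B_{k-1,k}K_k(u_k)\big),
\]
and each factor is $R$-symmetric at $k-1$.
\end{proof}

Let $\Pc$ be the subalgebra of $\U$ generated by all $\bar t^{\,(r)}_{ij}$ and
all $t^{(0)}_{ij}$. Put $H^{[k]}=G^{[k]}\,\ol{\mathbb T}_k$. This series is
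$R$-symmetric by the two lemmas. It has coefficients in $\Pc$ and is invertible
over $\Pc$. Indeed, its constant term is a product of copies of $G$, of
$R^{\,t}$ and of the transpose of $\ol T^{(0)}$, and the last matrix is
triangular with invertible diagonal entries.

\begin{lem}\label{lem:fact}
For $k\geq1$ we have
\begin{equation}\label{step}
H^{[k-1]}\,B_{[k]}\,S_k(u_k)=T_k(u_k)\,H^{[k]}.
\end{equation}
Consequently the series $S^{[k]}$ formed from $S(u)$ equals
$\mathbb T_k\,H^{[k]}$, and $S(u)$ is a solution.
\end{lem}

\begin{proof}
Transposing \eqref{mixed} in the first factor gives
\[
\ol T_i(u_i^{-1})^t\,B_{ik}\,T_k(u_k)=T_k(u_k)\,B_{ik}\,\ol T_i(u_i^{-1})^t .
\]
Using this for $i=k-1,\dots,1$ we get
$\ol{\mathbb T}_{k-1}B_{[k]}T_k(u_k)=T_k(u_k)B_{[k]}\ol{\mathbb T}_{k-1}$. To
obtain \eqref{step}, multiply by $G^{[k-1]}$ on the left and by
$G_k\ol T_k(u_k^{-1})^t$ on the right. The formula for $S^{[k]}$ follows by
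induction, and it exhibits $S^{[2]}$ as a product of $R$-symmetric series.
\end{proof}

\subsection{The evaluation matrix}

The last relation in \eqref{fin} says that $\Rc\,\ol T_1T_2=T_1\ol T_2\,\Rc$.
Applying it to the vector $\vc{G}$, we obtain from \eqref{vec} and
Lemma~\ref{lem:G} that
\begin{equation}\label{sbar}
\Rc\,\vc{\ol S}=\ve q^{\ve}\vc{S}.
\end{equation}
In particular, the entries of $\ol S$ lie in $\U^{\rm tw}_q$.

\begin{prop}\label{prop:four}
The matrix $K(u)=S+q^{-\ve}u^{-1}\ol S$ is a solution.
\end{prop}

\begin{proof}
Let $\Delta(u,v)$ be the left side of \eqref{RE} minus the right side. It
involves only the powers $u,1,u^{-1},u^{-2}$ of $u$.

We first dispose of the two extreme powers. By Lemma~\ref{lem:fact}, the matrix
\[
L(u)=\ev\big(S(u)\big)=(T-u^{-1}\ol T)\,G\,(\ol T-u^{-1}T)^t
=S+(\cdots)\,u^{-1}+\ol S\,u^{-2}
\]
is a solution. The coefficients of $u$ and of $u^{-3}$ in its reflection
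equation give
\begin{equation}\label{ends}
\Rc^{-1}S_1R^{\,t}L_2(v)=L_1(v)R^{\,t}S_2\,\Rc^{-1},\qquad
\Rc\,\ol S_1\wt R^{\,t}L_2(v)=L_1(v)\wt R^{\,t}\,\ol S_2\,\Rc .
\end{equation}
These relations are linear in $L(v)$. So they hold with $L(v)$ replaced by its
coefficient $S$ or $\ol S$, and hence with $L(v)$ replaced by $K(v)$. In that
form they say that the coefficients of $u$ and of $u^{-2}$ in $\Delta$ vanish.
Therefore
\[
\Delta(u,v)=a(v)+b(v)\,u^{-1}
\]
for some Laurent polynomials $a(v)$ and $b(v)$.

Next, $\Delta(v,v)=0$ because $\Rc(v,v)=-hv$ is a scalar.

Finally, let $uv=1$. By \eqref{sbar} we have
$\vc{K(u)}=(1+\ve u^{-1}\Rc^{-1})\vc{S}$. The Hecke relation gives
\[
(u\Rc^{-1}-u^{-1}\Rc)(1+\ve u^{-1}\Rc^{-1})=f\cdot(1+\ve u\Rc^{-1}),\qquad
f=\ve-hu^{-1}-\ve u^{-2}.
\]
Thus $\Rc(u,v)\vc{K(u)}=f\,\vc{K(v)}$. As $\Rc$ is symmetric, also
$\vc{K(u)}^t\,\Rc(u,v)=f\,\vc{K(v)}^t$. Now $B(u,v)=hQ$, so by \eqref{vec} both
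sides of \eqref{RE} equal $hf\,\vc{K(v)}\vc{K(v)}^t$.

We have shown that $a+bv^{-1}=0$ and $a+bv=0$. Hence $a=b=0$.
\end{proof}

\section{Evaluation homomorphisms}\label{sec:ev}

Throughout this section $\pi:\U\to\A$ is an algebra homomorphism. Setting
$u=\infty$ in a power series in $u^{-1}$ means taking its constant term.

\subsection{Linear maps on $\U_q(\wh\gl_N)$}

\begin{lem}\label{lem:lin}
Let $\Phi_k(u_1,\dots,u_k)$, $k\geq0$, be $R$-symmetric series over $\A$ such
that $\Phi_0=1$ and
\begin{equation}\label{bdry}
\Phi_k\big|_{u_k=\infty}=\Phi_{k-1}\,\pi\big(T^{(0)}_k\big),\qquad k\geq1 .
\end{equation}
Then there is a linear map $\Psi:\U\to\A$ with $\Psi(\mathbb T_k)=\Phi_k$ for
all $k\geq 0$ and
\begin{equation}\label{lin}
\Psi(xp)=\Psi(x)\,\pi(p)\qquad\text{for}\quad x\in\U,\ \ p\in\Pc .
\end{equation}
\end{lem}

\begin{proof}
Let $\wt\U$ be the algebra with the same generators as $\U$ and with
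\eqref{mixed} as its only relation. We keep the notation $\Pc$ and $\pi$ in
$\wt\U$ and in the algebras between $\wt\U$ and $\U$. Let $F$ and $\ol F$ be the
subalgebras generated by the $t^{(r)}_{ij}$ and by the $\bar t^{\,(r)}_{ij}$,
respectively. Since $R(w,u)=-u\,(R-wu^{-1}\wt R)$ is invertible as a series in
$w/u$, relation \eqref{mixed} is equivalent to
\begin{equation}\label{rule}
\ol T_0(w)T_1(u)=R_{01}(w,u)^{-1}\,T_1(u)\ol T_0(w)\,R_{01}(w,u).
\end{equation}
This rewrites each product $\bar t\,t$ of generators as a finite linear
combination of products $t\,\bar t$. The rewriting terminates, and no two rules
overlap. By the Diamond Lemma~\cite{b} the irreducible words form a basis of
$\wt\U$. In other words, $F$ and $\ol F$ are free algebras and $\wt\U=F\ot\ol F$
as a vector space.

We may therefore define $\Psi$ on $\wt\U$ by
$\Psi(\mathbb T_k\,\bar y)=\Phi_k\,\pi(\bar y)$ for $\bar y\in\ol F$. By
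\eqref{rule} at $u=\infty$, the subalgebra $\Pc$ is spanned by the products of a
word in the $t^{(0)}_{ij}$ and an element of $\ol F$. So \eqref{bdry} gives
$\Psi(\mathbb T_k\,p)=\Phi_k\,\pi(p)$ for all $p\in\Pc$, and \eqref{lin} holds in
$\wt\U$. We now impose the other relations in turn and check that $\Psi$
descends each time.

Let $Z$ be the difference of the two sides of \eqref{TT}, and let
$\Zc\subset F$ be the span of the coefficients of its entries. Put
$M(u,v)=R_{02}(w,v)R_{01}(w,u)$. By \eqref{rule} and \eqref{YBE},
\begin{align*}
\ol T_0(w)\,T_1(u)T_2(v)&=M(u,v)^{-1}\,T_1(u)T_2(v)\,\ol T_0(w)\,M(u,v),\\
\Rc_{12}(u,v)\,M(u,v)&=M(v,u)\,\Rc_{12}(u,v).
\end{align*}
Hence $\ol T_0(w)\,Z=M(v,u)^{-1}Z\,\ol T_0(w)\,M(u,v)$, so that
$\ol F\Zc\subset\Zc\ol F$. The ideal generated by $\Zc$ is thus $F\Zc F\ol F$.
The map $\Psi$ vanishes on it because the $\Phi_k$ are $R$-symmetric.

The remaining relations lie in $\Pc$, and one observation applies to all of
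them. Suppose that $\Psi$ has descended to an algebra $\U'$ between $\wt\U$ and
$\U$, and that $\Dc\subset\Pc$ is the span of some of these relations. If
\begin{equation}\label{move}
\Dc\,t^{(r)}_{ij}\subset\U'\Dc\qquad\text{for all }i,j,r,
\end{equation}
then the ideal generated by $\Dc$ is $\U'\Dc\ol F$. The map $\Psi$ vanishes on
it by \eqref{lin}, since $\pi(\Dc)=0$. It remains to check \eqref{move} for
\eqref{TbTb}, then for \eqref{tri}, and then for \eqref{diag}.

Let $\ol Z$ be the difference of the two sides of \eqref{TbTb}. The calculation
just made, now with $M(u,v)=R_{13}(u,w)R_{23}(v,w)$, gives
\[
\ol Z\,T_3(w)=M(v,u)^{-1}\,T_3(w)\,\ol Z\,M(u,v),
\]
which is \eqref{move}. Next, the leading terms of \eqref{TT} and \eqref{mixed}
give
\begin{equation}\label{zero}
T^{(0)}_0\,T_1(v)=\wt R_{01}^{-1}\,T_1(v)\,T^{(0)}_0\,\wt R_{01},\qquad
\ol T^{(0)}_0\,T_1(v)=R_{01}^{-1}\,T_1(v)\,\ol T^{(0)}_0\,R_{01}.
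\end{equation}
In the factor $0$, the matrix $\wt R_{01}$ is lower triangular and $R_{01}$ is
upper triangular. So the entries above the diagonal in the first identity, and
below it in the second, give \eqref{move} for \eqref{tri}. Once \eqref{tri} is
imposed, the diagonal entries of \eqref{zero} read
\[
t^{(0)}_{ii}\,T(v)=D_i\,T(v)\,D_i^{-1}\,t^{(0)}_{ii},\qquad
\bar t^{\,(0)}_{ii}\,T(v)=D_i^{-1}\,T(v)\,D_i\,\bar t^{\,(0)}_{ii},
\]
where $D_i=1+(q-1)E_{ii}$. Both products in \eqref{diag} therefore commute with
the entries of $T(v)$, which gives \eqref{move} in the last case.
\end{proof}

\subsection{Restriction to the twisted $q$-Yangian}

\begin{prop}\label{prop:ext}
Let $K(u)$ be a solution over $\A$ with $K(\infty)=\pi\big(S(\infty)\big)$. Then
the assignment $S(u)\mapsto K(u)$ extends to an algebra homomorphism
$\Y^{\rm tw}_q\to\A$.
\end{prop}

\begin{proof}
Put $\Phi_k=K^{[k]}\,\pi(H^{[k]})^{-1}$. These series are $R$-symmetric by
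Lemma~\ref{lem:sym}, and
\[
\Phi_k\,\pi(H^{[k]})=\Phi_{k-1}\,\pi(H^{[k-1]})\,B_{[k]}\,K_k(u_k).
\]
At $u_k=\infty$ we may replace $K_k(u_k)$ by $\pi\big(S_k(u_k)\big)$. Then
\eqref{step} turns the right side into
$\Phi_{k-1}\,\pi(T^{(0)}_k)\,\pi(H^{[k]})|_{u_k=\infty}$, and \eqref{bdry}
follows. Let $\Psi$ be the map given by Lemma~\ref{lem:lin}. By
Lemma~\ref{lem:fact},
\begin{equation}\label{key}
\Psi(S^{[k]})=\Psi(\mathbb T_k\,H^{[k]})=\Phi_k\,\pi(H^{[k]})=K^{[k]}.
\end{equation}

The scalar factors $B_{ij}$ can be removed from \eqref{key}. Indeed, transposing
\eqref{Kk} in the last tensor factor gives
\[
(K^{[k]})^{t_k}=K^{[k-1]}\,K_k(u_k)^t\,B_{k-1,k}^{\,t_k}\cdots B_{1k}^{\,t_k}.
\]
Each $B_{ik}^{\,t_k}$ is invertible, since its constant term is $R_{ki}$. So
$K^{[k-1]}K_k(u_k)$, and by induction $K_1(u_1)\cdots K_k(u_k)$, is obtained
from $K^{[k]}$ by a linear operation which does not depend on $K$. Applying this
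operation to \eqref{key} we get
\[
\Psi\big(S_1(u_1)\cdots S_k(u_k)\big)=K_1(u_1)\cdots K_k(u_k),\qquad k\geq0 .
\]
Thus $\Psi$ restricts to a homomorphism on the subalgebra $\Yc$ generated by the
$s^{(r)}_{ij}$, and it takes $S(u)$ to $K(u)$. This settles the orthogonal case.

In the symplectic case the inverse generators must be included. Since
$\U=F\ol F$ and $\mathbb T_k=S^{[k]}(H^{[k]})^{-1}$, we have $\U=\Yc\Pc$. By
\eqref{lin}, every $y\in\Yc$ therefore satisfies
\begin{equation}\label{left}
\Psi(yx)=\Psi(y)\Psi(x)\qquad\text{for all}\quad x\in\U .
\end{equation}
For $y=s^{(0)}_{i,i+1}$ with odd $i$, the element $\Psi(y)=\pi(y)$ is
invertible. Replacing $x$ by $y^{-1}x$ shows that $y^{-1}$ also satisfies
\eqref{left}. The elements satisfying \eqref{left} form a subalgebra, so $\Psi$
is multiplicative on $\Y^{\rm tw}_q$.
\end{proof}

We arrive at Theorems~3.8 and 3.15 of \cite{mrs}.

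\begin{thm}\label{thm:main}
For every nonzero complex number $q$ there are surjective algebra homomorphisms
\begin{align*}
\Y^{\rm tw}_q(\oa_N)&\to\U^{\rm tw}_q(\oa_N),&
S(u)&\mapsto S+q^{-1}u^{-1}\,\ol S,\\
\Y^{\rm tw}_q(\spa_{2n})&\to\U^{\rm tw}_q(\spa_{2n}),&
S(u)&\mapsto S+q\,u^{-1}\,\ol S .
\end{align*}
The second takes $(s^{(0)}_{i,i+1})^{-1}$ to $s_{i,i+1}^{-1}$ for odd $i$.
\end{thm}

\begin{proof}
Take $\A=\U_q(\gl_N)$, $\pi=\ev$ and $K(u)=S+q^{-\ve}u^{-1}\ol S$. Then $K(u)$
is a solution by Proposition~\ref{prop:four}, and
$K(\infty)=S=\ev\big(S(\infty)\big)$. So Proposition~\ref{prop:ext} applies. The
image contains the generators of $\U^{\rm tw}_q$, and it lies in
$\U^{\rm tw}_q$ by \eqref{sbar}.
\end{proof}

\subsection{Comments}

\noindent
$\bullet$\quad The proof never divides by $q-q^{-1}$ and never varies $q$. It
applies without change over $\C(q)$ with $q$ an indeterminate.

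\medskip
\noindent
$\bullet$\quad The twisted $q$-Yangians are sometimes defined by the generators
and relations of \cite[Theorems~3.3 and 3.10]{mrs}. Apart from \eqref{RE}, those
relations involve only the constant term of $S(u)$, so for that definition
Section~\ref{sec:re} already gives the theorem. Section~\ref{sec:ev} is what
proves it for the coideal subalgebras themselves. We have neither used nor
reproved the presentation and basis theorems of \cite{mrs} or its results on the
Sklyanin determinant.

\end{document}
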